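\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\vv}{\mathrm{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\Le}{\mathcal{L}_\varepsilon}
\newcommand{\Be}{\mathcal{B}_\varepsilon}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[Mixing and sharp estimates in thin junctions]{Mixing at the vertex and sharp asymptotic estimates for semilinear convection-dominated transport in thin graph-like junctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a convection-diffusion equation with P\'eclet number of order $\e^{-1}$ in a thin three-dimensional junction with any number of inlet and outlet cylinders. Nonlinear Robin conditions of intensity $\e^\alpha$ are imposed on the walls.

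We identify the gluing condition of the hyperbolic limit problem. It is given by a stochastic matrix that is computed from a boundary value problem in the rescaled node. For at least two inlets and two outlets it differs, in general, from the condition proposed by Mel'nyk and Rohde and from the rule of complete mixing. For $\alpha\ge1$ we prove that the zero-order approximation has uniform error $\cO(\e)$ and that this order is optimal. The earlier bound was $\cO(\e^\gamma)$ with $\gamma<1$. For $\alpha<1$ and a class of nonlinearities containing the bounded monotone ones, we prove uniform convergence of $\e^{1-\alpha}u_\e$, up to explicit layers and with a rate, to the solution of a hyperbolic problem with a multivalued source.
\end{abstract}

\keywords{Asymptotic approximation, convection-diffusion problem, thin graph-like junction, mixing matrix, hyperbolic limit model}
\maketitle
\tableofcontents

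\section{Introduction}

The transport of a dissolved substance through pipes, vessels or fractures is usually computed on a graph. When convection dominates, the equations on the edges are hyperbolic, and every edge that leaves a vertex needs its own inflow value. Conservation of mass supplies only one relation. The others have to come from the three-dimensional flow in the junction.

Mel'nyk and Rohde \cite{MR} studied this question for the equation $\partial_tu_\e-\e\Delta u_\e+\operatorname{div}(V_\e u_\e)=0$ in a junction of $M$ cylinders of thickness $\cO(\e)$, of which $m$ are inlets. On the walls they prescribe
$$
-\e\,\partial_\nu u_\e+u_\e V_\e\cdot\nu=\e^\alpha\varphi_\e(u_\e,x,t).
$$
Their main result \cite[Theorem 3.1, Corollary 3.1]{MR} bounds the uniform error of the zero-order approximation for $\alpha=1$ by $C\e^\gamma$, $\gamma\in(\frac23,1)$. Analogous bounds are given for $\alpha>1$, and the case $\alpha<1$ is left open. For $1<m<M-1$ the gluing condition is chosen rather than derived: the incoming mass is divided equally among the outlets.

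Related works of the same authors concern junctions of three branches, where there is only one inlet or only one outlet. Complete expansions for a linear problem are constructed in \cite{MR-lin}. The case $\alpha<1$ is treated in \cite{MR-Puiseux} when $\varphi_\e$ does not depend on the solution. The recent paper \cite{MR-2026} couples a three-branch fracture to a bulk domain. For equations posed directly on a graph, Egger and Philippi \cite{EP} showed that vanishing diffusion selects complete mixing, in which all outlets receive the same concentration. Other transmission conditions arise in \cite{GN} from suitably prescribed parabolic ones. On the other hand, it is known in hydrology that mixing at a fracture intersection is incomplete and depends on the local P\'eclet number \cite{BNS}. We know of no rigorous derivation of such a rule in the thin-domain limit.

The aim of this paper is to determine the limit problem for all $m$ and $M$ and for all three ranges of $\alpha$. We prove the following.
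\begin{itemize}
\item The outlet values at the vertex are obtained from the inlet values by a stochastic \emph{mixing matrix} $\mathbb P(t)$, which is determined by the shape of the node and the flow in it. In general it agrees neither with the rule of \cite{MR} nor with complete mixing. Thus, for $1<m<M-1$, the limit problem of \cite{MR} has to be corrected (Proposition~\ref{P-rules}).
\item For $\alpha\ge1$ the uniform error is $\cO(\e)$, uniformly in $\alpha$, and this order is optimal for all nonzero inflow data (Theorem~\ref{T-main}). The energy estimate improves from $\e^{\gamma-1/2}$ to $\e^{1/2}$ and no longer needs monotonicity (Theorem~\ref{T-energy}). We use two derivatives of the nonlinearity instead of five, and the flow in the node need not be potential.
\item For $\alpha<1$ we find and justify the leading term for solution-dependent $\varphi_\e$, in particular for all monotone $\varphi_\e$ satisfying the standing assumptions (Theorem~\ref{T-strong}).
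\end{itemize}

The decomposition into regular, node-layer and boundary-layer parts is taken from \cite{MR-lin,MR}. That the data admissible at infinity depend on the direction of the drift is known for cylinders with one or two ends from the work of Pankratova, Pettersson and Piatnitski \cite{PaP,PeP}. We prove the version for many ends that we need. The main new tool is an a priori estimate whose barrier is itself a solution of the node problem.

The problem is stated in Section~\ref{S2}. Section~\ref{S3} treats $\alpha\ge1$ and Section~\ref{S4} treats $\alpha<1$. The results are discussed in Section~\ref{S5}. Two appendices contain the auxiliary elliptic and hyperbolic statements with their proofs.

\section{Problem statement}\label{S2}

Let $1\le m<M$. Throughout, the index $i\in\{1,\dots,m\}$ refers to inlets, $j\in\{m+1,\dots,M\}$ to outlets, and $k\in\{1,\dots,M\}$ to any cylinder.

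\subsection{Domain description}
Let $\Xi^{(0)}\subset\mathbb R^3$ be a bounded domain, the rescaled node. For each $k$ fix orthonormal coordinates $(\xi_1,\bar\xi)$ with first axis $\mathbf e^{(k)}$, and put
$$
\Upsilon_k=\{\bar\xi\in\mathbb R^2:|\bar\xi|<h_k\},\qquad \Xi^{(k)}=\{\xi_1>\ell_0,\ \bar\xi\in\Upsilon_k\}.
$$
The closures of these cylinders are disjoint and meet $\overline{\Xi^{(0)}}$ exactly along their bases. The interior $\Xi$ of $\overline{\Xi^{(0)}}\cup\dots\cup\overline{\Xi^{(M)}}$ is assumed to be connected and to have Lipschitz boundary. We write $\Gamma_0=\partial\Xi\cap\partial\Xi^{(0)}$, and we set $r=0$ in $\Xi^{(0)}$ and $r=\xi_1-\ell_0$ in $\Xi^{(k)}$.

The thin junction $\Omega_\e$ is obtained from $\e\Xi$ by cutting off the $k$th cylinder at $y=\ell_k$, where $y=\e\xi_1$ is the longitudinal variable. It consists of the node $\Omega^{(0)}_\e=\e\Xi^{(0)}$, with wall $\Gamma_\e^{(0)}=\e\Gamma_0$, and of the cylinders $\Omega_\e^{(k)}$, with lateral surfaces $\Gamma_\e^{(k)}$. The union of all walls is $\Gamma_\e$. The disks $\{y=\ell_k\}$ are called the \emph{ends}. Functions of $\xi$ are regarded as functions on $\Omega_\e$ through $\xi=x/\e$.

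Fix $\delta_0\in(0,\frac12\min_k\ell_k)$, and let $\Gamma_\e^*$ be the part of the lateral surfaces on which $\delta_0<y<\ell_k-\delta_0$. Let $\chi:\mathbb R\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. We put $\chi_k=\chi(r)$ in $\Xi^{(k)}$ and $\chi_k=0$ elsewhere. We also put $\zeta=\chi(2y/\delta_0)$ in the thin cylinders and $\zeta=0$ in the node. The parameter $\e$ is always so small that $\e(\ell_0+2)<\delta_0/2$.

\subsection{The convective vector field}
In the node $V_\e=V(x/\e,t)$. In the $k$th cylinder, in its own coordinates,
$$
V_\e=\big(v^{(k)}(y,t),\ \e\,\overline V^{(k)}(y,\bar\xi,t)\big).
$$
We make the following assumptions.
\begin{description}
\item[V1] $V\in C^2([0,T];L^\infty(\Xi)^3)$, $V=\vv_k(t)\mathbf e^{(k)}$ in $\Xi^{(k)}$, and $\int_\Xi V\cdot\nabla\phi\,d\xi=0$ for all $\phi\in W^{1,1}(\Xi)$.
\item[V2] The functions $v^{(k)}$ and $\overline V^{(k)}$ are of class $C^3$. Moreover $v^{(k)}=\vv_k(t)$ for $y\le\delta_0$, and $\overline V^{(k)}=0$ for $y\notin(\delta_0,\ell_k-\delta_0)$. There is $v_*>0$ such that $v^{(i)}\le-v_*$ and $v^{(j)}\ge v_*$.
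\end{description}
Condition V1 says that $V$ is incompressible and tangent to the walls. It implies $\sum_kh_k^2\vv_k=0$. The functions $d_\e=\operatorname{div}V_\e$ and $n_\e=\e^{-1}V_\e\cdot\nu$ are bounded uniformly in $\e$. The first vanishes in the node and equals $\partial_yv^{(k)}+\operatorname{div}_{\bar\xi}\overline V^{(k)}$ in $\Omega_\e^{(k)}$. The second equals $\overline V^{(k)}\cdot\bar\nu$ on $\Gamma^*_\e$ and vanishes on the rest of $\Gamma_\e$.

\begin{remark}\label{R-pot}
In \cite{MR} the field in the node is $\nabla p$, where $p$ is harmonic, $\partial_\nu p=\vv_k$ on the base of $\Xi^{(k)}$, and $\partial_\nu p=0$ on $\Gamma_0$. In the smooth geometry used there, this field satisfies V1. It is also required there that the full vector $\nabla p$ equal $\vv_k\mathbf e^{(k)}$ on these bases. By uniqueness in the Cauchy problem this would make $p$ affine, which excludes any branching. We therefore read that requirement as a condition on the normal component.
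\end{remark}

\subsection{The initial-boundary value problem}
Put $\kappa=\e^{\alpha-1}$ and
$$
\Le U=\partial_tU-\e\Delta U+\operatorname{div}(V_\e U),\qquad \Be U=-\partial_\nu U+n_\e U .
$$
We consider the problem
\begin{equation}\label{P}
\left\{\begin{aligned}
\Le u_\e&=0&&\text{in }\Omega_\e\times(0,T),\\
\Be u_\e&=\kappa\,\varphi_\e(u_\e,x,t)&&\text{on }\Gamma_\e\times(0,T),\\
u_\e&=q_k(t)&&\text{on the $k$th end},\\
u_\e&=0&&\text{at }t=0.
\end{aligned}\right.
\end{equation}
Here $\varphi_\e=\varphi^{(0)}(s,\xi,t)$ on $\Gamma_\e^{(0)}$ and $\varphi_\e=\varphi^{(k)}(s,y,\bar\xi,t)$ on $\Gamma_\e^{(k)}$. The data satisfy the following conditions.
\begin{description}
\item[A1] $\varphi^{(0)}$ is bounded, measurable and uniformly Lipschitz in $s$.
\item[A2] $\varphi^{(k)}$ is of class $C^2$, is bounded together with its derivatives up to order two, and vanishes for $y\notin(\delta_0,\ell_k-\delta_0)$.
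\item[A3] $q_k\in C^2([0,T])$ and $q_k(0)=\dot q_k(0)=0$.
\end{description}

All equations are understood weakly. Let $H_\e$ consist of the functions in $H^1(\Omega_\e)$ that vanish on the ends. Let $\mathcal E_\e$ be the sum of the spaces $H^1(\Omega_\e\times(0,T))$ and $L^2(0,T;H_\e)\cap H^1(0,T;H_\e^*)$. For $U\in\mathcal E_\e$ and square integrable $f$, $g$, the relations $\Le U=f$, $\Be U=g$ mean that
\begin{equation}\label{weak}
\langle\partial_tU,\phi\rangle+\int_{\Omega_\e}(\e\nabla U-UV_\e)\cdot\nabla\phi=\int_{\Omega_\e}f\phi-\e\int_{\Gamma_\e}g\phi
\end{equation}
for all $\phi\in H_\e$ and almost all $t$. Since $\varphi_\e$ is Lipschitz in $s$, the linear theory and the contraction principle give a unique solution $u_\e\in\mathcal E_\e$ of \eqref{P}.

Below, $\|\cdot\|_\infty$ is the essential supremum over space and time, and pointwise inequalities hold almost everywhere. The positive constants $C$, $c$, $\e_0$ depend on the data and on $T$, but not on $\e$ or $\alpha$.

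\section{Asymptotic approximation in the case $\alpha\ge1$}\label{S3}

The approximation is built from functions $\bw=(w^{(k)}(y,t))_k$ on the edges and from wall fluxes $g^{(k)}(y,\bar\xi,t)$, $\bar\xi\in\partial\Upsilon_k$, which vanish for $y\notin(\delta_0,\ell_k-\delta_0)$. We keep both arbitrary for the moment, because the same construction is used again in Section~\ref{S4}.

\subsection{Regular parts of the approximation}
For a function on $\partial\Upsilon_k$ write $\widehat g=(\pi h_k^2)^{-1}\int_{\partial\Upsilon_k}g\,d\sigma$. The regular part in $\Omega_\e^{(k)}$ is $w^{(k)}+\e u_1^{(k)}$. Omitting the index $k$, the corrector $u_1(y,\cdot,t)$ is the solution with zero mean of
\begin{equation}\label{cell}
\Delta_{\bar\xi}u_1=w\operatorname{div}_{\bar\xi}\overline V-\widehat g\ \text{ in }\Upsilon_k,\qquad
-\partial_{\bar\nu}u_1+w\,\overline V\cdot\bar\nu=g\ \text{ on }\partial\Upsilon_k .
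\end{equation}
The solvability condition holds by the definition of $\widehat g$. The corrector vanishes for $y\notin(\delta_0,\ell_k-\delta_0)$, and we extend it by zero to the node.

The solution with zero mean of $\Delta u=F$, $\partial_{\bar\nu}u=G$ in a disk satisfies the standard bounds
\begin{equation}\label{disk}
\|u\|_{L^\infty}\le C(\|F\|_{L^\infty}+\|G\|_{L^\infty}),\qquad
\|\nabla u\|_{L^\infty}\le C(\|F\|_{L^\infty}+\|G\|_{W^{1,\infty}}).
\end{equation}

\subsection{Node-layer part and the mixing matrix}
The node layer is governed by the following problem, in which $t$ is a parameter:
\begin{equation}\label{node}
-\Delta N+V\cdot\nabla N=F\ \text{ in }\Xi,\qquad \partial_\nu N=G\ \text{ on }\Gamma_0,\qquad\partial_\nu N=0\ \text{ on }\partial\Xi\setminus\Gamma_0 .
\end{equation}
By Proposition~\ref{P-node}, for exponentially decaying $F$ it has exactly one solution $S(t)(F,G)$ that decays in the inlets and tends to constants in the outlets. These constants cannot be prescribed. Let $\beta_0\le v_*/4$ be the exponent from that proposition.

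Let $F_i=\chi''(r)-\vv_i\chi'(r)$ in $\Xi^{(i)}$ and $F_i=0$ elsewhere. Then $N_i=\chi_i+S(t)(F_i,0)$ solves \eqref{node} with $F=G=0$. It tends to $1$ in the $i$th inlet and to $0$ in the other inlets. We define
$$
P_{ji}(t)=\text{the limit of }N_i(\cdot,t)\text{ at infinity in }\Xi^{(j)},\qquad\mathbb P=(P_{ji}).
$$
By Proposition~\ref{P-node}, $\mathbb P\in C^2([0,T])$, and $\widetilde N_i=N_i-\chi_i-\sum_jP_{ji}\chi_j$ satisfies
\begin{equation}\label{decay}
|\widetilde N_i|+|\partial_t\widetilde N_i|\le Ce^{-\beta_0r}\ \text{ in }\Xi,\qquad|\nabla_\xi N_i|\le Ce^{-\beta_0r}\ \text{ for }r\ge1 .
\end{equation}

\begin{lemma}\label{L-P}
The number $P_{ji}$ is the mean of $N_i$ over any cross-section of $\Xi^{(j)}$, and
\begin{equation}\label{stoch}
P_{ji}>0,\qquad\sum_iP_{ji}=1,\qquad\sum_jh_j^2\vv_jP_{ji}=h_i^2|\vv_i| .
\end{equation}
Moreover, $\|\nabla N_i\|^2_{L^2(\Xi)}\le\frac\pi2h_i^2|\vv_i|$.
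\end{lemma}

\begin{proof}
The cross-sectional mean $\bar N(r)$ of $N_i$ in $\Xi^{(j)}$ is bounded and solves $\bar N''=\vv_j\bar N'$ with $\vv_j>0$. Hence it is constant.

Let $\rho$, $\mathcal W$ and $a$ be as in Step 1 of the proof of Proposition~\ref{P-node}. The negative part $N_i^-$ belongs to $\mathcal W$, because $N_i^-\le|N_i-\chi_i|$ and $\nabla N_i$ decays. Testing with $\rho N_i^-$ gives $a(N_i^-,N_i^-)=0$, so $N_i\ge0$ by \eqref{coerc}. By Harnack's inequality \cite[Theorem 8.20]{GT}, $N_i>0$ in $\Xi$. Thus $P_{ji}>0$. The function $1-\sum_iN_i$ solves the homogeneous problem and decays in the inlets, so it vanishes by uniqueness. This gives the row sums.

Finally, test with $\phi_R=1-\chi(r-R)$ and with $\phi_RN_i$, use V1, and let $R\to\infty$. The first choice gives the last identity in \eqref{stoch}. The second gives
$$
\|\nabla N_i\|_{L^2(\Xi)}^2=\frac\pi2\Big(h_i^2|\vv_i|-\sum_jh_j^2\vv_jP_{ji}^2\Big).\qedhere
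$$
\end{proof}

Given $\bw$, we set
$$
b_i(t)=w^{(i)}(0,t),\qquad b_j(t)=\sum_iP_{ji}(t)b_i(t),\qquad N=\sum_ib_iN_i,\qquad\widetilde N=\sum_ib_i\widetilde N_i .
$$
Then $N=\widetilde N+\sum_kb_k\chi_k$. So $N$ matches the regular parts exactly when $w^{(j)}(0,t)=b_j(t)$ for all $j$.

\subsection{The limit problem}
For $\kappa\in[0,1]$ let $\bw_\kappa$ be the solution of
\begin{equation}\label{limit}
\left\{\begin{aligned}
\partial_tw^{(k)}+\partial_y(v^{(k)}w^{(k)})&=-\kappa\,\widehat\varphi^{(k)}(w^{(k)},y,t)&&\text{in }(0,\ell_k)\times(0,T),\\
w^{(j)}(0,t)&=\sum_iP_{ji}(t)\,w^{(i)}(0,t),\\
w^{(i)}(\ell_i,t)&=q_i(t),\qquad w^{(k)}(y,0)=0 .
\end{aligned}\right.
\end{equation}
The limit problem for $\alpha=1$ corresponds to $\kappa=1$, and the one for $\alpha>1$ to $\kappa=0$. By \eqref{stoch}, the gluing condition implies the Kirchhoff condition $\sum_kh_k^2\vv_kw^{(k)}(0,t)=0$.

\begin{lemma}\label{L-limit}
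Problem \eqref{limit} has a unique Lipschitz solution. It satisfies $\|\bw_\kappa\|_{W^{2,\infty}}\le C$ and $\|\bw_\kappa-\bw_0\|_\infty\le C\kappa$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{P-edge} on the inlet edges after the substitution $y\mapsto\ell_i-y$. The traces $w^{(i)}(0,\cdot)$ lie in $W^{2,\infty}(0,T)$ and vanish for small $t$. Since $\mathbb P\in C^2$, the same holds for the data on the outlet edges, and Proposition~\ref{P-edge} applies again. The difference $\bw_\kappa-\bw_0$ solves the linear problem with zero inflow data and a source of size $\cO(\kappa)$. Integration along characteristics gives the last bound.
\end{proof}

\subsection{Boundary-layer parts and the final approximation}
In the outlet cylinder $\Omega_\e^{(j)}$ put $\eta_j=(\ell_j-y)/\e$, $\mu_j(t)=v^{(j)}(\ell_j,t)$ and
$$
\Pi=\zeta\,\big(q_j(t)-w^{(j)}(\ell_j,t)\big)\,e^{-\mu_j(t)\eta_j}.
$$
Elsewhere put $\Pi=0$. The zero-order approximation and its corrected version are
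\begin{equation}\label{approx}
\fA^0_\e[\bw,\bq]=\widetilde N+\sum_k\chi_kw^{(k)}+\Pi,\qquad\fA_\e=\fA_\e^0[\bw,\bq]+\e u_1 .
\end{equation}
No cut-off at an intermediate scale $\e^\gamma$ is used. The layers are measured by
$$
E_\e=e^{-\beta_0r}+\sum_j\mathbf 1_{\Omega_\e^{(j)}}\,\zeta\,e^{-\beta_0\eta_j}.
$$
The map $\fA_\e^0$ is linear. For each $t$ it satisfies
\begin{equation}\label{A0}
|\fA_\e^0[\bw,\bq]|\le C\lambda(t)\ \text{ in }\Omega_\e,\qquad|\fA_\e^0[\bw,\bq]-w^{(k)}|\le C\lambda(t)E_\e\ \text{ in }\Omega_\e^{(k)},
\end{equation}
where $\lambda(t)=\max_y|\bw(y,t)|+|\bq(t)|$.

We shall use the following consequence of the change of variables $\xi=x/\e$ in \eqref{weak}. If $Z(\cdot,t)$ solves \eqref{node} and is Lipschitz in $t$, then
\begin{equation}\label{rescale}
\begin{aligned}
\Le Z&=\e^{-1}F+\partial_tZ+d_\e Z+\e^{-1}(V_\e-V)\cdot\nabla_\xi Z,\\
\Be Z&=-\e^{-1}G\,\mathbf 1_{\Gamma_\e^{(0)}}+n_\e Z .
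\end{aligned}
\end{equation}
The difference $V_\e-V$ is supported where $y\ge\delta_0$. So the term containing it is $\cO(e^{-c/\e})$ whenever $\nabla_\xi Z$ decays exponentially.

\begin{lemma}\label{L-res}
Let $\e\le\delta\le1$, let $w^{(k)},g^{(k)}\in W^{2,\infty}$, and suppose that for all $k$
\begin{gather}
\|w^{(k)}\|_{W^{1,\infty}}+\|q_k\|_{W^{1,\infty}}+|g^{(k)}|+|\nabla_{\bar\xi}g^{(k)}|\le K,\label{h1}\\
\e\big(|\partial_y^2w^{(k)}|+|\partial_tg^{(k)}|+|\partial_yg^{(k)}|\big)+\e^2|\partial_y^2g^{(k)}|\le K\delta,\label{h2}\\
|\partial_tw^{(k)}+\partial_y(v^{(k)}w^{(k)})+\widehat g^{(k)}|+|w^{(k)}(0,t)-b_k(t)|\le K\delta.\label{h3}
\end{gather}
Then the following hold, with $C$ depending on $K$ but not on $\delta$.
\begin{enumerate}
\item[(a)] $|\fA_\e-\fA_\e^0|\le C\e$ and $|\Le\fA_\e|\le C\delta(1+\e^{-1}E_\e)$ in $\Omega_\e$.
\item[(b)] $|\Be\fA_\e-g^{(k)}|+|\fA_\e-w^{(k)}|\le C\e$ on $\Gamma_\e^*$, and $\Be\fA_\e=0$ on $\Gamma_\e\setminus\Gamma_\e^*$.
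\item[(c)] $\fA_\e-\widetilde N$ equals $w^{(i)}(\ell_i,t)$ on the inlet ends and $q_j(t)$ on the outlet ends. On all ends $\widetilde N=\cO(e^{-c/\e})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply \eqref{disk} to $u_1$, and apply its first inequality to difference quotients of $u_1$ in $y$ and $t$. By \eqref{h1} and \eqref{h2},
$$
|u_1|+|\nabla_{\bar\xi}u_1|\le C,\qquad\e|\partial_tu_1|+\e|\partial_yu_1|+\e^2|\partial_y^2u_1|\le C\delta .
$$
Hence $|\fA_\e-\fA^0_\e|\le C\e$ and $\Le(\e u_1)=-\Delta_{\bar\xi}u_1+\cO(\delta)$.

Write $\widetilde N+\sum_k\chi_kw^{(k)}=N+\sum_k\chi_k(w^{(k)}-b_k)$ and use \eqref{rescale} for $N$. We obtain
\begin{align*}
\Le\Big(\widetilde N+\sum_k\chi_kw^{(k)}\Big)={}&\partial_t\widetilde N+d_\e\widetilde N+\sum_k\chi_k\Le w^{(k)}+\cO(e^{-c/\e})\\
&+\sum_k\mathbf 1_{\Omega_\e^{(k)}}\Big(\frac{\vv_k\chi'(r)-\chi''(r)}{\e}\,(w^{(k)}-b_k)-2\chi'(r)\,\partial_yw^{(k)}\Big).
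\end{align*}
The first two terms are $\cO(E_\e)$ by \eqref{decay}. The last sum is supported where $1\le r\le2$. There $|w^{(k)}-b_k|\le C\delta$ by \eqref{h1} and \eqref{h3}, so this sum is $\cO(\delta\e^{-1}E_\e)$. By \eqref{h2}, \eqref{h3} and \eqref{cell},
$$
\Le w^{(k)}=w^{(k)}\operatorname{div}_{\bar\xi}\overline V^{(k)}-\widehat g^{(k)}+\cO(\delta)=\Delta_{\bar\xi}u_1+\cO(\delta).
$$
Since $\chi_k=1$ on the support of $u_1^{(k)}$, the terms $\Delta_{\bar\xi}u_1$ cancel.

For the boundary layer we have
$$
(-\e\partial_y^2+v^{(j)}\partial_y)e^{-\mu_j\eta_j}=\e^{-1}\mu_j(v^{(j)}-\mu_j)e^{-\mu_j\eta_j},\qquad|v^{(j)}-\mu_j|\le C\e\eta_j .
$$
Therefore $|\Le\Pi|\le C\zeta(1+\eta_j)e^{-v_*\eta_j}+Ce^{-c/\e}\le C(E_\e+\e)$. As $\delta\ge\e$, this proves (a).

The normal derivative of $\fA_\e^0$ vanishes on $\Gamma_\e$. By \eqref{cell}, $\Be\fA_\e=g^{(k)}+n_\e(\fA_\e-w^{(k)})$ on $\Gamma_\e^*$, and $\Be\fA_\e=0$ on the rest of $\Gamma_\e$. On $\Gamma_\e^*$ the function $E_\e$ is exponentially small, so (b) follows from \eqref{A0}. Statement (c) follows from \eqref{approx} and \eqref{decay}.
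\end{proof}

\subsection{An a priori estimate}
The next lemma shows that a residual inside a layer of width $\e$ may be larger than the desired error by the factor $\e^{-1}$.

\begin{lemma}\label{L-stab}
For every $L\ge0$ there are $C$ and $\e_0$ with the following property. Let $\e<\e_0$, $\delta>0$, $U\in\mathcal E_\e$, $\Le U=f$ and $\Be U=g$. Suppose that
\begin{enumerate}
\item[(a)] $|U|\le\delta$ at $t=0$ and on the ends, and $|f|\le\delta(1+\e^{-1}E_\e)$;
\item[(b)] $|g|\le\delta/\e$ on $\Gamma_\e^{(0)}$, and $g=0$ on $\Gamma_\e\setminus(\Gamma_\e^{(0)}\cup\Gamma_\e^*)$;
\item[(c)] $g\operatorname{sign}U\ge-L|U|-\delta$ at the points of $\Gamma_\e^*$ where $|U|>\delta$.
\end{enumerate}
Then $\|U\|_\infty\le C\delta$.
\end{lemma}

\begin{proof}
{\bf 1.} We construct a barrier. Let $Z=S(t)(e^{-\beta_0r},1)$ be given by Proposition~\ref{P-node} with $\beta=\beta_0/2$. Then $Z\ge0$, the functions $Z$ and $\partial_tZ$ are bounded, and $\nabla_\xi Z$ decays exponentially. Put
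$$
\Theta=1+Z+K_1\sum_j\mathbf 1_{\Omega_\e^{(j)}}\zeta e^{-\beta_0\eta_j}+\e K_2\,\zeta\,|\bar\xi|^2,\qquad K_1=\frac2{\beta_0v_*}.
$$
Set $K_3=2+\sup Z+K_1$. Choose $K_2$ so that $2K_2\min_kh_k\ge(L+\sup|n_\e|)K_3+1$, and then $\e_0$ so that $\e_0K_2\max_kh_k^2\le1$. Thus $1\le\Theta\le K_3$.

By \eqref{rescale} and direct differentiation,
\begin{gather*}
\Le Z=\e^{-1}e^{-\beta_0r}+\cO(1),\qquad\Le(\e\zeta|\bar\xi|^2)=-4\zeta+\cO(\e),\\
\Le(\zeta e^{-\beta_0\eta_j})=\e^{-1}\beta_0(v^{(j)}-\beta_0)\,\zeta e^{-\beta_0\eta_j}+\cO(1).
\end{gather*}
Since $v^{(j)}-\beta_0\ge v_*/2$, we get $\Le\Theta\ge\e^{-1}E_\e-K_4$ with $K_4>0$ independent of $\e$. On the walls,
$$
\Be\Theta=-\e^{-1}\ \text{ on }\Gamma_\e^{(0)},\qquad\Be\Theta=-2K_2h_k\zeta+n_\e\Theta\ \text{ on }\Gamma_\e^{(k)} .
$$
Therefore $B=\delta e^{(K_4+1)t}\Theta$ satisfies $B\ge\delta$, $\Le B\ge\delta(1+\e^{-1}E_\e)$ and
$$
\Be B\le-\delta/\e\ \text{ on }\Gamma_\e^{(0)},\qquad\Be B\le-LB-\delta\ \text{ on }\Gamma_\e^*,\qquad\Be B\le0\ \text{ on }\Gamma_\e .
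$$

{\bf 2.} The function $W=(U-B)^+$ vanishes at $t=0$ and on the ends, and $\Le(U-B)\le0$. Where $W>0$ we have $U>\delta$, so (b) and (c) give $\Be(U-B)\ge-LW$ there. Testing \eqref{weak} for $U-B$ with $W$ yields
$$
\frac12\frac d{dt}\int_{\Omega_\e}W^2+\e\int_{\Omega_\e}|\nabla W|^2\le\int_{\Omega_\e}WV_\e\cdot\nabla W+\e L\int_{\Gamma_\e}W^2 .
$$
By the trace inequality and Young's inequality, the right-hand side is at most $\e\int|\nabla W|^2+C_\e\int W^2$. Gronwall's lemma gives $W=0$, whatever the size of $C_\e$. Thus $U\le B\le C\delta$. The hypotheses also hold for $-U$, which completes the proof.
\end{proof}

\subsection{The main results}

\begin{theorem}\label{T-main}
Assume {\rm V1, V2} and {\rm A1--A3}, and let $1\le m<M$ be arbitrary. There are $C$ and $\e_0$ such that for all $\alpha\ge1$ and $\e<\e_0$, with $\kappa=\e^{\alpha-1}$,
\begin{equation}\label{main}
\big\|u_\e-\fA_\e^0[\bw_\kappa,\bq]\big\|_\infty\le C\e .
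\end{equation}
If $q_i\not\equiv0$ for at least one inlet, then the left-hand side is at least $c\,\e$ for small $\e$.
\end{theorem}

\begin{proof}
{\bf 1.} Take $\bw=\bw_\kappa$ and $g^{(k)}=\kappa\varphi^{(k)}(w^{(k)},y,\bar\xi,t)$. By Lemma~\ref{L-limit} and A2, conditions \eqref{h1}--\eqref{h3} hold with $\delta=\e$ and with $K$ independent of $\kappa\in[0,1]$. Let $U=u_\e-\fA_\e$. By Lemma~\ref{L-res} and \eqref{A0}, we have $|\Le U|\le C(\e+E_\e)$, and $|U|\le C\e$ at $t=0$ and on the ends. On $\Gamma_\e^{(0)}$ we have $|\Be U|=\kappa|\varphi^{(0)}|\le C$. On $\Gamma_\e^*$,
$$
|\Be U|\le\kappa\,|\varphi^{(k)}(u_\e,\cdot)-\varphi^{(k)}(w^{(k)},\cdot)|+C\e\le L|U|+C\e,\qquad L=\max_k\sup|\partial_s\varphi^{(k)}| .
$$
On the remaining walls $\Be U=0$. Lemma~\ref{L-stab} with $\delta=C\e$ gives $\|U\|_\infty\le C\e$, and \eqref{main} follows.

{\bf 2.} Let $q_i\not\equiv0$ and $D=(\ell_i-\delta_0,\ell_i)\times(0,T)$. In $D$ the function $w=w^{(i)}$ solves $\partial_tw+\partial_y(v^{(i)}w)=0$ and does not depend on $\kappa$.

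We claim that $\partial_y^2w\not\equiv0$ in $D$. Otherwise $w(\cdot,t)$ is affine for each $t$. Let $t_0<T$ be the largest time such that $q_i=0$ on $[0,t_0]$. Since the speed of propagation is finite, for all $t$ slightly larger than $t_0$ the function $w(\cdot,t)$ vanishes near $y=\ell_i-\delta_0$. Being affine, it vanishes identically. So $q_i(t)=0$ for these $t$, which contradicts the choice of $t_0$.

Fix $\phi\in C_c^\infty(D)$ with $\iint_Dw\,\partial_y^2\phi\ne0$, and let $\bar u_\e(y,t)$ be the cross-sectional mean of $u_\e$. As $\varphi^{(i)}$ vanishes in $D$, we obtain from \eqref{weak} and the equation for $w$ that
$$
\iint_D(\bar u_\e-w)\big(-\partial_t\phi-v^{(i)}\partial_y\phi-\e\,\partial_y^2\phi\big)=\e\iint_Dw\,\partial_y^2\phi .
$$
Hence $\|\bar u_\e-w\|_{L^\infty(D)}\ge c\,\e$. By \eqref{A0}, $\fA_\e^0-w=\cO(e^{-c/\e})$ in this part of the inlet.
\end{proof}

Combining \eqref{main} with \eqref{A0} and Lemma~\ref{L-limit} gives the comparison with the limit problems.

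\begin{corollary}\label{C-main}
In $\Omega_\e^{(k)}\times(0,T)$ we have $|u_\e-w_\kappa^{(k)}|\le C(\e+E_\e)$. For $\alpha>1$,
$$
\big\|u_\e-\fA_\e^0[\bw_0,\bq]\big\|_\infty\le C\e^{\min\{1,\alpha-1\}} .
$$
\end{corollary}

\begin{theorem}\label{T-energy}
Under the assumptions of Theorem~\ref{T-main}, the function $\fA_\e$ from its proof satisfies
$$
|\Omega_\e|^{-1/2}\,\|\nabla(u_\e-\fA_\e)\|_{L^2(\Omega_\e\times(0,T))}\le C\e^{1/2}.
$$
\end{theorem}

\begin{proof}
On the support of $\zeta$, the function $\widetilde N$ solves the homogeneous problem \eqref{node}. By \eqref{decay}, the function $\zeta\widetilde N$, its gradient, $\Le(\zeta\widetilde N)$ and $\Be(\zeta\widetilde N)$ are all $\cO(e^{-c/\e})$. So it suffices to estimate $U=u_\e-\fA_\e+\zeta\widetilde N$, which vanishes on the ends.

By the previous proof, $|U|\le C\e$ and $|\Le U|\le C(\e+E_\e)$. Also $|\Be U|\le C\e$ on the lateral surfaces and $|\Be U|\le C$ on $\Gamma_\e^{(0)}$. Testing \eqref{weak} with $U$ and integrating the convective term by parts, we get
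\begin{align*}
\e\int_0^T\!\!\int_{\Omega_\e}|\nabla U|^2\le\frac12\int_{\Omega_\e}U^2\big|_{t=0}&+\int_0^T\!\!\int_{\Omega_\e}\Big(U\Le U-\frac{d_\e}2U^2\Big)\\
&+\e\int_0^T\!\!\int_{\Gamma_\e}\Big(\frac{n_\e}2U^2-U\Be U\Big).
\end{align*}
Now $c\e^2\le|\Omega_\e|\le C\e^2$, $\int_{\Omega_\e}E_\e\le C\e^3$, $|\Gamma_\e^{(k)}|\le C\e$ and $|\Gamma_\e^{(0)}|\le C\e^2$. Hence the right-hand side is at most $C\e^4$.
\end{proof}

\subsection{Comparison with other gluing conditions}
The rule chosen in \cite[\S\,3.3]{MR} for $1<m<M-1$ and the rule of complete mixing \cite{EP} correspond to the matrices
$$
P^{\rm eq}_{ji}=\frac{h_i^2|\vv_i|}{(M-m)\,h_j^2\vv_j},\qquad P^{\rm cm}_{ji}=\frac{h_i^2|\vv_i|}{\sum_{l>m}h_l^2\vv_l}.
$$
If $m=1$ or $m=M-1$, then \eqref{stoch} forces $\mathbb P=\mathbb P^{\rm cm}$. In these cases \eqref{limit} is the limit problem of \cite{MR}, and Theorem~\ref{T-main} improves the order of the error. In the other cases the limit problem itself changes.

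\begin{proposition}\label{P-rules}
Let $1<m<M-1$.
\begin{enumerate}
\item[(a)] If the outlet discharges $h_j^2\vv_j$ are not all equal, then $\mathbb P\ne\mathbb P^{\rm eq}$.
\item[(b)] Let $m=2$ and $M=4$. Suppose that $\Xi$ and $V$ are symmetric under reflection in a plane, that the reflection exchanges the two inlets and the two outlets, and that $\Xi^{(1)}$ and $\Xi^{(3)}$ lie in the same open half-space $H$. Then $P_{31}>\frac12=P_{31}^{\rm eq}=P_{31}^{\rm cm}$.
\item[(c)] $|P_{ji}-P^{\rm cm}_{ji}|\le C_\Xi|\vv_i|^{1/2}$, where $C_\Xi$ depends only on $\Xi$.
\item[(d)] Let $V$ be independent of $t$ and $\mathbb P\ne\mathbb P^{\rm eq}$. Then there are smooth data for which the estimate of \cite[Corollary 3.1]{MR}, read as in Remark~\ref{R-pot}, fails.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The $j$th row sum of $\mathbb P^{\rm eq}$ is the mean outlet discharge divided by $h_j^2\vv_j$. All row sums of $\mathbb P$ equal $1$.

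(b) By uniqueness, $Q=N_1-N_2$ is odd under the reflection, so its trace on the plane vanishes. It tends to $1$ in $\Xi^{(1)}$. Hence $Q^-\mathbf 1_H\in\mathcal W$, and testing with $\rho\,Q^-\mathbf 1_H$ as in Lemma~\ref{L-P} gives $Q\ge0$ in $\Xi\cap H$. This set is connected, because a path in $\Xi$ can be folded into $\overline H$ and pushed off the plane. By Harnack's inequality, $Q>0$ there. Averaging over a cross-section of $\Xi^{(3)}$ gives $P_{31}>P_{32}=1-P_{31}$.

(c) The trace and Poincar\'e inequalities on $\Xi\cap\{r<1\}$ and Lemma~\ref{L-P} give $|P_{ji}-P_{li}|\le C_\Xi|\vv_i|^{1/2}$ for any two outlets $j$ and $l$. By \eqref{stoch}, $P^{\rm cm}_{ji}$ is a convex combination of the numbers $P_{li}$.

(d) Choose $i$ and $j$ with $P_{ji}\ne P_{ji}^{\rm eq}$. Take $v^{(k)}\equiv\vv_k$, $\overline V^{(k)}=0$, $\varphi_\e=0$, $q_i=t^5$, all other $q_k=0$, and $T>\ell_i/|\vv_i|$. For $t>\ell_i/|\vv_i|$ and small $y>0$, Corollary~\ref{C-main} shows that in the $j$th cylinder
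$$
u_\e\to P_{ji}\,\big(t-\ell_i/|\vv_i|-y/\vv_j\big)^5 .
$$
The estimate in question would give the same expression with $P_{ji}^{\rm eq}$.
\end{proof}

The discrepancy comes from \cite[Proposition A.1]{MR}, which asserts that one integral condition suffices for a decaying solution of \eqref{node}. By Proposition~\ref{P-node}, $M-m$ conditions are needed, one for each outlet.

\section{Asymptotic approximation in the case $\alpha<1$}\label{S4}

Now $\kappa\to\infty$, and the solution may be as large as $\kappa$. We add one assumption.
\begin{description}
\item[A4] For $k=1,\dots,M$ the limits $\varphi_\pm^{(k)}=\lim_{s\to\pm\infty}\varphi^{(k)}(s,\cdot)$ exist, and $\varphi_-^{(k)}\le\varphi^{(k)}\le\varphi_+^{(k)}$.
\end{description}
It holds for every $\varphi^{(k)}$ that satisfies A2 and is nondecreasing in $s$. By A2 and the Arzel\`a--Ascoli theorem, $\varphi_\pm^{(k)}\in W^{2,\infty}$ and the convergence is uniform. In other words,
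$$
\omega(R):=\max_{k,\pm}\ \sup_{\pm s\ge R}\big\|\varphi^{(k)}(s,\cdot)-\varphi_\pm^{(k)}\big\|_\infty\to0\quad\text{as }R\to\infty .
$$

\subsection{The limit problem}
We look for Lipschitz functions $\bz=(z^{(k)})_k$ and measurable $\theta^{(k)}$ with values in $[0,1]$ such that
\begin{equation}\label{limit-s}
\left\{\begin{aligned}
&\partial_tz^{(k)}+\partial_y(v^{(k)}z^{(k)})=-(1-\theta^{(k)})\,\widehat\varphi_-^{(k)}-\theta^{(k)}\widehat\varphi_+^{(k)},\\
&\theta^{(k)}=1\ \text{ where }z^{(k)}>0,\qquad\theta^{(k)}=0\ \text{ where }z^{(k)}<0,\\
&z^{(j)}(0,t)=\sum_iP_{ji}(t)\,z^{(i)}(0,t),\qquad z^{(i)}(\ell_i,t)=0,\qquad z^{(k)}(y,0)=0 .
\end{aligned}\right.
\end{equation}

\begin{lemma}
Problem \eqref{limit-s} has a solution, and $\bz$ is unique.
\end{lemma}

\begin{proof}
We use the standard regularization of a monotone graph. Replace $\theta^{(k)}$ by $\sigma(nz^{(k)})$, where $\sigma$ is smooth and nondecreasing, $\sigma=0$ on $(-\infty,-1]$ and $\sigma=1$ on $[1,\infty)$. The resulting nonlinearity $\psi_n=\widehat\varphi_-+(\widehat\varphi_+-\widehat\varphi_-)\sigma(ns)$ satisfies $\partial_s\psi_n\ge0$ and $|\psi_n|+|\partial_y\psi_n|\le K$ uniformly in $n$. Proposition~\ref{P-edge}, applied first to the inlets and then to the outlets, gives uniformly Lipschitz solutions $\bz_n$. Along a subsequence, $\bz_n\to\bz$ uniformly and $\sigma(nz_n^{(k)})\to\theta^{(k)}$ weakly-$*$. On a compact subset of $\{z^{(k)}>0\}$ we have $\sigma(nz_n^{(k)})=1$ for large $n$, and similarly on $\{z^{(k)}<0\}$. So the limit solves \eqref{limit-s}.

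For two solutions we have $(\theta_1-\theta_2)(z_1-z_2)\ge0$ on each edge. Hence $\partial_t|z_1-z_2|+\partial_y(v|z_1-z_2|)\le0$. Integration gives $z_1=z_2$, first on the inlets and then on the outlets.
\end{proof}

\subsection{The main result}

\begin{theorem}\label{T-strong}
Assume {\rm V1, V2} and {\rm A1--A4}. There are $C$ and $\e_0$ such that for all $\alpha<1$, $\e<\e_0$ and $R\ge1$,
\begin{equation}\label{strong}
\big\|\e^{1-\alpha}u_\e-\fA_\e^0[\bz,0]\big\|_\infty\le C\big(\e^{1/2}+R\,\e^{1-\alpha}+\omega(R)\big).
\end{equation}
In particular, the left-hand side tends to zero for each fixed $\alpha<1$. If $\omega(R)\le C/R$ and $\alpha\in[0,1)$, it is $\cO(\e^{(1-\alpha)/2})$.
\end{theorem}

\begin{proof}
The function $z_\e=u_\e/\kappa$ satisfies $\Le z_\e=0$ and $\Be z_\e=\varphi_\e(\kappa z_\e,x,t)$, and it equals $q_k/\kappa$ on the ends. Put $\delta=\e^{1/2}+R/\kappa$. Since $\varphi_\e$ is bounded, Lemma~\ref{L-stab} gives $|z_\e|\le C$. We may therefore assume that $\delta\le\frac12\min\{1,T,\ell_1,\dots,\ell_M\}$.

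{\bf 1.} We smooth the limit solution on the scale $\delta$. Balancing this scale against the viscosity is a classical device \cite{Ku}. Let $\varrho\in C_c^\infty(0,1)$ be nonnegative with integral $1$. On the $k$th edge define
$$
(\mathcal Mf)(y,t)=\int_0^1\!\!\int_0^1f\Big(\big(1-\tfrac\delta{\ell_k}\big)y+\delta a,\ \big(1-\tfrac\delta T\big)t+\delta b\Big)\varrho(a)\varrho(b)\,da\,db .
$$
This average uses only points of $(0,\ell_k)\times(0,T)$ within distance $2\delta$ of $(y,t)$. Omitting the index $k$, put
$$
w=\mathcal Mz,\qquad\vartheta=\mathcal M\theta,\qquad g=(1-\vartheta)\varphi_-+\vartheta\varphi_+ .
$$
Then $\varphi_-\le g\le\varphi_+$. Since $z$ is Lipschitz and $0\le\theta\le1$,
\begin{gather*}
|w-z|\le C\delta,\qquad\|w\|_{W^{1,\infty}}\le C,\\
|\partial_y^2w|+|\partial_t\vartheta|+|\partial_y\vartheta|\le C\delta^{-1},\qquad|\partial_y^2\vartheta|\le C\delta^{-2}.
\end{gather*}
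As $\e\le\delta^2$, conditions \eqref{h1} and \eqref{h2} hold with $\bq=0$.

The operator $\mathcal M$ commutes with $\partial_y$ and $\partial_t$ up to factors $1+\cO(\delta)$. Also $\mathcal M(hf)=h\,\mathcal Mf+\cO(\delta)$ for Lipschitz $h$ and bounded $f$. Applying $\mathcal M$ to the equation in \eqref{limit-s} therefore gives $\partial_tw+\partial_y(vw)+\widehat g=\cO(\delta)$. The gluing condition holds for $\bw$ up to $\cO(\delta)$, because $|w-z|\le C\delta$. This proves \eqref{h3}.

Finally, there is $C_1$ such that $z$ has the sign of $w(y,t)$ on the whole averaging region whenever $|w(y,t)|>C_1\delta$. Hence
\begin{equation}\label{sat}
g=\varphi_+\ \text{ where }w>C_1\delta,\qquad g=\varphi_-\ \text{ where }w<-C_1\delta .
\end{equation}

{\bf 2.} Let $\fA_\e$ be built from $\bw$, $g$ and $\bq=0$, and let $U=z_\e-\fA_\e$. By Lemma~\ref{L-res}, \eqref{A0} and $1/\kappa\le\delta$, conditions (a) and (b) of Lemma~\ref{L-stab} hold with $C\delta$ in place of $\delta$. On $\Gamma_\e^*$ we have
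$$
z_\e=w+U+\cO(\e),\qquad\Be U=\varphi(\kappa z_\e,\cdot)-g+\cO(\e).
$$
Let $C_2$ be large, and consider a point of $\Gamma^*_\e$ where $U>C_2\delta$.
\begin{itemize}
\item If $w<-C_1\delta$, then $\varphi(\kappa z_\e,\cdot)\ge\varphi_-=g$ by A4 and \eqref{sat}.
\item If $w\ge-C_1\delta$, then $z_\e\ge\delta$, so $\kappa z_\e\ge R$. Hence $\varphi(\kappa z_\e,\cdot)\ge\varphi_+-\omega(R)\ge g-\omega(R)$.
\end{itemize}
In both cases $\Be U\ge-\omega(R)-C\e$. In the same way, $\Be U\le\omega(R)+C\e$ where $U<-C_2\delta$. Thus Lemma~\ref{L-stab} applies with $L=0$ and with $C(\delta+\omega(R))$ in place of $\delta$. It gives $\|U\|_\infty\le C(\delta+\omega(R))$.

By Lemma~\ref{L-res}(a) and \eqref{A0}, $|\fA_\e-\fA_\e^0[\bz,0]|\le C\delta$. This proves \eqref{strong}. For the last two assertions take $R=\kappa^{1/2}$.
\end{proof}

\begin{remark}
The inequalities in A4 cannot simply be dropped. Let $\varphi^{(1)}=-a(y)s^2/(1+s^2)$ with a smooth cut-off $a\ge0$, $a\not\equiv0$, and let the other nonlinearities and all $q_k$ vanish. Then $u_\e\equiv0$. But $\varphi^{(1)}_\pm=-a$, so the solution of \eqref{limit-s} is not zero.
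\end{remark}

\section{Conclusions}\label{S5}

$\bullet$ The gluing condition at the vertex is determined by the three-dimensional problem. Its matrix is found by solving $m$ linear stationary problems in $\Xi$, which do not involve $\e$, $\alpha$ or the wall reactions. Complete mixing is exact for one inlet or one outlet, and it is approached for slow flow. It fails for every symmetric crossing of the kind described in Proposition~\ref{P-rules}(b). This agrees with the observations in \cite{BNS}.

\smallskip
$\bullet$ For $\alpha\ge1$ the accuracy of the zero-order approximation is exactly of order $\e$. The reaction on the node wall does not enter this approximation.

\smallskip
$\bullet$ For $\alpha<1$ the leading term sees only the saturation values of the wall reaction. For example, a supply $f$ combined with a saturating uptake, $\varphi=a\tanh s-f$ with $a\ge0$, leads to
$$
\partial_tz+\partial_y(vz)\in\widehat f-\widehat a\,\operatorname{Sign}z,\qquad\operatorname{Sign}0=[-1,1].
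$$
If $\varphi$ does not depend on $s$, then \eqref{limit-s} is linear, and for three cylinders we recover the leading term found in \cite{MR-Puiseux}.

\smallskip
$\bullet$ Several questions remain. We do not claim that the rate in \eqref{strong} is optimal. Where $\bz$ vanishes, Theorem~\ref{T-strong} says only that $u_\e=o(\e^{\alpha-1})$ outside the layers. Higher-order terms and networks with several nodes are not treated here.

\appendix
\section{The elliptic problem in the rescaled junction}

For $\beta>0$ let $\mathcal Y_\beta$ be the Banach space of pairs $(F,G)$ with $e^{\beta r}F\in L^2(\Xi)$ and $G\in L^\infty(\Gamma_0)$. Let $\mathcal X_\beta$ be the Banach space of functions
$$
N=\widetilde N+\sum_jc_j\chi_j,\qquad\|N\|_{\mathcal X_\beta}=\|e^{\beta r}\widetilde N\|_{H^1(\Xi)}+\|e^{\beta r}\widetilde N\|_{L^\infty(\Xi)}+\sum_j|c_j|<\infty,
$$
where $c_j\in\mathbb R$. A solution of \eqref{node} is a function that satisfies
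$$
\int_\Xi(\nabla N\cdot\nabla\phi+\phi\,V\cdot\nabla N)=\int_\Xi F\phi+\int_{\Gamma_0}G\phi
$$
for all $\phi\in H^1(\Xi)$ with bounded support.

We use two classical facts. First, let $D\subset\mathbb R^3$ be a bounded Lipschitz domain, and let $Y\in H^1(D)$ solve $-\Delta Y=f$, $\partial_\nu Y=g$ weakly. Then (see \cite[\S\,3]{Ni})
\begin{equation}\label{DG}
\|Y\|_{L^\infty(D)}\le C_D\big(\|Y\|_{L^2(D)}+\|f\|_{L^2(D)}+\|g\|_{L^\infty(\partial D)}\big).
\end{equation}
Second, let $-\Delta Y+\vv\,\partial_rY=f$ on a finite piece of a circular cylinder, with $\partial_\nu Y=0$ on the lateral surface. Then the local $W^{2,p}$ estimates \cite{ADN} with $p>3$ bound $|\nabla Y|$ on any shorter piece by $C(\sup|Y|+\sup|f|)$.

\begin{proposition}\label{P-node}
There is $\beta_0\in(0,v_*/4]$ such that the following holds for every $\beta\in(0,\beta_0]$. For all $t\in[0,T]$ and $(F,G)\in\mathcal Y_\beta$, problem \eqref{node} has a unique solution $N=S(t)(F,G)$ in $\mathcal X_\beta$. Moreover:
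\begin{enumerate}
\item[(a)] $S$ is a $C^2$ map from $[0,T]$ to the bounded operators $\mathcal Y_\beta\to\mathcal X_\beta$;
\item[(b)] if $F\ge0$ and $G\ge0$, then $N\ge0$;
\item[(c)] for $r\ge1$ we have $|\nabla N|\le Ce^{-\beta r}\big(\|(F,G)\|_{\mathcal Y_\beta}+\|e^{\beta r}F\|_{L^\infty}\big)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\lambda_j$ be the first positive Neumann eigenvalue of $\Upsilon_j$. Choose $\beta_0\le v_*/4$ so that $2\beta_0\lambda_j^{-1/2}+\beta_0\vv_j(t)\lambda_j^{-1}\le\frac12$ for all $j$ and $t$. In Steps 1--3 all bounds are by $C\|(F,G)\|_{\mathcal Y_\beta}$, uniformly in $t$.

{\bf 1.} Let $\hat r=r$ in the inlets, $\hat r=-r$ in the outlets, and $\hat r=0$ in the node. Put $\rho=e^{2\beta\hat r}$, and let $\mathcal W$ be the Hilbert space with squared norm $\int_\Xi\rho(|\nabla N|^2+N^2)$. Functions with bounded support are dense in $\mathcal W$, and $\mathcal X_\beta\subset\mathcal W$. Define
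$$
a(N,\phi)=\int_\Xi\nabla N\cdot\nabla(\rho\phi)+\rho\,\phi\,V\cdot\nabla N .
$$
We have $V\cdot\nabla\hat r=-|\vv_k|$ in every cylinder. So V1, applied to $\rho N^2$, gives $\int_\Xi\rho NV\cdot\nabla N=\beta\sum_k|\vv_k|\int_{\Xi^{(k)}}\rho N^2$. Since $2\beta|N||\nabla N|\le\frac12|\nabla N|^2+2\beta^2N^2$, we obtain
\begin{equation}\label{coerc}
a(N,N)\ge\frac12\int_\Xi\rho|\nabla N|^2+\frac{\beta v_*}2\sum_k\int_{\Xi^{(k)}}\rho N^2\ge c\,\|N\|_{\mathcal W}^2 .
\end{equation}
The last step uses the Poincar\'e inequality on $\Xi\cap\{r<1\}$. The functional $\phi\mapsto\int_\Xi\rho F\phi+\int_{\Gamma_0}G\phi$ is bounded on $\mathcal W$. By the Lax--Milgram lemma, \eqref{node} has a unique solution $N\in\mathcal W$. Taking $\phi=N^-$ proves (b).

{\bf 2.} We show that $N$ stabilizes in an outlet $\Xi^{(j)}$. Write $N=\bar N(r)+N^\perp$, where $\bar N$ is the cross-sectional mean, and split $F$ in the same way. Then $-\bar N''+\vv_j\bar N'=\bar F$. The solution $e^{\vv_jr}$ of the homogeneous equation does not belong to $\mathcal W$, so
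$$
\bar N'(r)=\int_r^\infty e^{-\vv_j(s-r)}\bar F(s)\,ds .
$$
By Young's convolution inequality, $e^{\beta r}\bar N'\in L^2(0,\infty)$. Hence $c_j=\bar N(\infty)$ exists, and by the same inequality $e^{\beta r}(\bar N-c_j)\in L^2(0,\infty)$.

The function $Y=\chi(r)N^\perp$ has zero cross-sectional means. It solves $-\Delta Y+\vv_j\partial_rY=F^\circ$ with zero Neumann data, where
$$
F^\circ=\chi F^\perp-2\chi'\partial_rN^\perp+(\vv_j\chi'-\chi'')N^\perp,\qquad e^{\beta r}F^\circ\in L^2 .
$$
Let $r_R=\min\{r,2R-r\}$ and $\rho_R=e^{2\beta r_R}$. For large $r$ this weight is a multiple of $\rho$, so we may test with $\rho_RY$:
$$
\int\rho_R\big(|\nabla Y|^2+2\beta r_R'\,Y\partial_rY-\beta\vv_jr_R'\,Y^2\big)=\int\rho_RF^\circ Y .
$$
We have $|r_R'|=1$ and $\int\rho_RY^2\le\lambda_j^{-1}\int\rho_R|\nabla Y|^2$. By the choice of $\beta_0$, the left-hand side is at least $\frac12\int\rho_R|\nabla Y|^2$. Letting $R\to\infty$ gives $e^{\beta r}Y\in H^1$. Thus $\widetilde N=N-\sum_jc_j\chi_j$ satisfies $e^{\beta r}\widetilde N\in H^1(\Xi)$.

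{\bf 3.} We have $-\Delta\widetilde N=F-V\cdot\nabla N+\sum_jc_j\Delta\chi_j$, and $e^{\beta r}$ times the right-hand side lies in $L^2(\Xi)$. Multiply $\widetilde N$ by cut-off functions of $r$, and apply \eqref{DG} on $\Xi\cap\{r<3\}$ and on the pieces $\Xi^{(k)}\cap\{n-1<r<n+2\}$, $n\ge1$. The pieces of each cylinder are congruent, so the constants do not depend on $n$. This gives $e^{\beta r}\widetilde N\in L^\infty(\Xi)$, so $N\in\mathcal X_\beta$. The local gradient bound for $\widetilde N$ then gives (c).

{\bf 4.} The operator $\mathcal K(t)N=(V(\cdot,t)\cdot\nabla N,0)$ is bounded from $\mathcal X_\beta$ to $\mathcal Y_\beta$ and is $C^2$ in $t$ by V1. By uniqueness, for $t$ close to $t_0$,
$$
S(t)=\big[I+S(t_0)\big(\mathcal K(t)-\mathcal K(t_0)\big)\big]^{-1}S(t_0).
$$
This proves (a).
\end{proof}

\section{The advection equation on one edge}

Consider, in $(0,\ell)\times(0,T)$, the problem
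\begin{equation}\label{edge}
\partial_tw+\partial_y(vw)=-\psi(w,y,t),\qquad w(0,t)=p(t),\qquad w(y,0)=0 .
\end{equation}
Here $v\in C^3$ and $v\ge v_*$. The function $\psi$ is of class $C^1$ with bounded derivatives and vanishes for $y\notin(\delta_0,\ell-\delta_0)$.

\begin{proposition}\label{P-edge}
Let $p(0)=0$, $\|p\|_{W^{1,\infty}}\le K$, $|\psi|+|\partial_y\psi|\le K$ and $\partial_s\psi\ge-K$. Then \eqref{edge} has a unique Lipschitz solution. It satisfies $\|w\|_{W^{1,\infty}}\le C(K)$, and $w(\ell,t)=0$ for small $t$. If in addition $\dot p(0)=0$, $\|p\|_{W^{2,\infty}}\le K$ and $\|\psi\|_{C^2}\le K$, then $\|w\|_{W^{2,\infty}}\le C(K)$.
\end{proposition}

\begin{proof}
Extend $\psi$ by zero, and extend $v$ to $y\in\mathbb R$ with bounded $C^3$ norm and $v\ge v_*/2$. Let $Y(t;a)$ solve $\dot Y=v(Y,t)$, $Y(0)=a$. The map $(a,t)\mapsto(Y,t)$ is a $C^3$ diffeomorphism.

If $a\le0$ and the characteristic reaches $y=0$ at a time $\tau(a)\in[0,T]$, put
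$$
W_0(a)=p(\tau(a))\exp\int_0^{\tau(a)}\partial_yv(Y(s;a),s)\,ds .
$$
For $a\ge0$ put $W_0(a)=0$. The function $W_0$ is Lipschitz because $p(0)=0$. Under the additional assumptions it lies in $W^{2,\infty}$.

A Lipschitz function $w$ solves \eqref{edge} exactly when $w(Y(t;a),t)=W(t;a)$, where
$$
\partial_tW=-\partial_yv(Y,t)\,W-\psi(W,Y,t),\qquad W(0;a)=W_0(a).
$$
This equation has a unique solution, and $|W|+|\partial_tW|\le C(K)$. Differentiation in $a$ gives
$$
\partial_t\partial_aW=-(\partial_yv+\partial_s\psi)\,\partial_aW-(W\partial_y^2v+\partial_y\psi)\,\partial_aY .
$$
So the lower bound on $\partial_s\psi$ is enough to give $|\partial_aW|\le C(K)$. Under the additional assumptions the right-hand side of the equation for $W$ is of class $C^2$. Then $W$ is a $C^2$ function of $(t,a,W_0(a))$ with bounded derivatives, and the $W^{2,\infty}$ bound follows. Finally, a characteristic that reaches $y=\ell$ at a small time starts with the value $0$ and stays where $\psi=0$.
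\end{proof}

\begin{thebibliography}{99}

\bibitem{ADN} S. Agmon, A. Douglis, L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions I, Comm. Pure Appl. Math. 12 (1959), 623--727.

\bibitem{BNS} B. Berkowitz, C. Naumann, L. Smith, Mass transfer at fracture intersections: an evaluation of mixing models, Water Resour. Res. 30 (1994), doi:10.1029/94WR00432.

\bibitem{EP} H. Egger, N. Philippi, On the transport limit of singularly perturbed convection-diffusion problems on networks, Math. Methods Appl. Sci. 44 (2021); arXiv:2004.09490.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, Elliptic Partial Differential Equations of Second Order, 2nd ed., Springer, 1983.

\bibitem{GN} F. R. Guarguaglini, R. Natalini, Vanishing viscosity approximation for linear transport equations on finite star-shaped networks, arXiv:2008.03702.

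\bibitem{Ku} N. N. Kuznetsov, Accuracy of some approximate methods for computing the weak solutions of a first-order quasi-linear equation, USSR Comput. Math. Math. Phys. 16 (1976), 105--119.

\bibitem{MR-lin} T. Mel'nyk, C. Rohde, Asymptotic expansion for convection-dominated transport in a thin graph-like junction, arXiv:2208.05812.

\bibitem{MR} T. Mel'nyk, C. Rohde, Asymptotic approximations for semilinear parabolic convection-dominated transport problems in thin graph-like networks, J. Math. Anal. Appl. 529 (2024); arXiv:2302.10105. Statements are cited from the arXiv version.

\bibitem{MR-Puiseux} T. Mel'nyk, C. Rohde, Puiseux asymptotic expansions for convection-dominated transport problems in thin graph-like networks: strong boundary interactions, Asymptot. Anal. 137 (2024); arXiv:2307.02387.

\bibitem{MR-2026} T. Mel'nyk, C. Rohde, Dimension reduction and asymptotic approximation of reactive transport in a bulk domain with a branched thin fracture, arXiv:2607.29605.

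\bibitem{Ni} R. Nittka, Regularity of solutions of linear second order elliptic and parabolic boundary value problems on Lipschitz domains, J. Differential Equations 251 (2011), 860--880.

\bibitem{PaP} I. Pankratova, A. Piatnitski, On the behaviour at infinity of solutions to stationary convection-diffusion equation in a cylinder, Discrete Contin. Dyn. Syst. Ser. B 11 (2009), 935--970.

\bibitem{PeP} I. Pettersson, A. Piatnitski, Stationary convection-diffusion equation in an infinite cylinder, J. Differential Equations 264 (2018), doi:10.1016/j.jde.2017.12.015.

\end{thebibliography}

\end{document}
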